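# Soliton resolution for the Korteweg–de Vries equation on the half-line with linearizable boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an integrable equation on the line, the solitons that emerge from given initial data can be read off from a linear spectral problem. On the half-line the boundary takes part in this process. For the Korteweg–de Vries equation with linearizable boundary conditions, Fokas and Lenells associated the emerging solitons with the zeros of a function $\Delta(k)$, which they assumed to be simple and imaginary. Here we determine the large $t$ behavior of every global $H^3$ solution, uniformly for $x\ge0$, without spectral assumptions, smallness or weighted decay. The solution resolves into a stationary soliton and a possibly infinite train of moving solitons. We compute all positions and decide which stationary soliton is selected. For $x\le\xi t$, $\xi<1$, the error is exponentially small, except in two degenerate cases. In one of these the boundary releases an additional soliton, which recedes logarithmically along a trajectory independent of the initial data. We also count the solitons, and apply the results to soliton, exponential and box-shaped initial profiles.

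## 1 Introduction

The Inverse Scattering Transform describes the large time behavior of the Korteweg–de Vries (KdV) equation on the line: each eigenvalue of the associated Schrödinger operator produces a soliton, and the rest of the solution disperses (see for example [11]). Initial-boundary value problems are harder. They too lead to Riemann–Hilbert (RH) problems from which solitons can be extracted [7, 8], but the jump data involve boundary values that are not prescribed.

For special boundary conditions, called linearizable or integrable, the unknown values can be eliminated. For KdV such conditions were found in [1], and classes of exact solutions were constructed in [2, 14]. Inverse scattering schemes for the equation without a transport term were developed in [12, 13]. The corresponding Robin problem for the nonlinear Schrödinger equation has a rigorous asymptotic theory [6, 15]. That theory rests on the symmetry $x\to-x$, which KdV lacks.

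### 1.1 Purpose of the paper

Fokas and Lenells [9] derived an RH problem for linearizable KdV problems, governed by an explicit function $\Delta(k)$ of the initial data. They assumed that its zeros are simple and imaginary. Appealing to the steepest descent method, they concluded that each zero yields a soliton, with error $o(1)$ for bounded $x/t$. They did not compute the positions of the solitons, and they treated heuristically the stationary soliton that must sustain a nonzero boundary value. We know of no later treatment of these points.

Our purpose is to describe the asymptotics of every global solution. The main result, Theorem 3.1, goes beyond [9] in four ways:

- The assumptions on the zeros of $\Delta$ are proved, and infinitely many zeros are allowed.
- The asymptotics is uniform on the whole half-line, and has an explicit error rate in the soliton sector.
- The stationary soliton and the positions of all moving solitons are computed from the initial data.
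- The critical case, in which a zero of $\Delta$ reaches the boundary of its domain, is included. It produces a soliton at distance $\log t$ or $2\log t$ from the boundary.

Several ideas come from earlier work. The link between the Weyl functions of the two parts of the Lax pair appears in [14, 17], and their eigenfunctions are glued in [13]. Lemma 2.1 establishes this link without a priori bounds, by the argument used for the local Borg–Marchenko theorem [3]. Working with one-sided spectral data on a contour above the spectrum is in the spirit of [10]. Our treatment of the radiation is modeled on the fact that limits of translates of a fixed potential are reflectionless [4, 16].

### 1.2 The KdV with dominant surface tension

As in [9], we consider
$$u_t+u_x-u_{xxx}+6uu_x=0,\qquad x>0,\ t>0,\tag{1.1}$$
$$u(0,t)=\chi,\qquad u_{xx}(0,t)=\chi+3\chi^2,\qquad u(x,0)=u_0(x),\tag{1.2}$$
where $\chi\in\mathbb R$. Types (a) and (b) of [9] are $\chi=0$ and $\chi\ne0$. A *global solution* is a real solution in $C([0,\infty);H^3(\mathbb R_+))\cap C^1([0,\infty);L^2(\mathbb R_+))$.

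Like [9], we take the solution as given and do not prove an existence theorem. Existence is not automatic. For instance, Lemma 2.1 shows that there is no global solution when $\chi<-1/2$, a case left open in [9].

### 1.3 The examples

We return to the three families of [9]. A two-soliton gives an independent check of the formula for the positions. For the exponential profiles with decay rate $r$, the number of solitons is asymptotic to $(\sqrt3/\pi-1/6)/r$ as $r\downarrow0$. For box-shaped profiles, the number of solitons of a global solution does not depend on the position of the box.

### 1.4 Outline

Section 2 develops the spectral theory. Section 3 states and proves the main theorem. Sections 4–6 treat the examples, and the appendix contains the large $k$ estimates.

## 2 Spectral theory

Throughout, $u$ is a global solution and $p(t)=u_x(0,t)$. We put
$$\lambda=k^2,\quad \omega=k+4k^3,\quad \theta=kx-\omega t,\quad \ell=4\lambda+1+2\chi,\quad \mu_0=\chi^2(1+2\chi).$$
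Functions of $k$ in the upper half-plane are also regarded as functions of $\lambda$, and a prime denotes $\partial_\lambda$. A Herglotz function is an analytic map of the upper half-plane into itself. We use standard Weyl theory freely [18].

### 2.1 Lax pair

Equation (1.1) is the compatibility condition of
$$-\psi_{xx}+u\psi=\lambda\psi,\qquad \psi_t=u_x\psi-(4\lambda+2u+1)\psi_x.\tag{2.1}$$
An *eigenfunction* is a solution of both equations. It is determined by its data $(\psi,\psi_x)$ at $x=t=0$, and for fixed data it is entire in $\lambda$. The Wronskian $W(\psi,\tilde\psi)=\psi\tilde\psi_x-\psi_x\tilde\psi$ of two eigenfunctions is independent of $x$ and $t$. As a system for $(\psi,\psi_x)$, the $t$-part has coefficients bounded in $x$, so it preserves square integrability.

At $x=0$, by (1.2), the functions $y=\psi$ and $z=-\ell\psi_x$ satisfy
$$y_t=py+z,\qquad z_t=-\mu y-pz,\qquad \mu=f(\lambda):=\omega^2+\mu_0.\tag{2.2}$$
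The cubic $f$ equals $\ell\cdot(4\lambda^2+(1-2\chi)\lambda+\chi^2)$. It is increasing for $\lambda\le-1/4$, and $f(-1/4)=\mu_0$. Let $\lambda_*$ be its smallest real zero.

### 2.2 Bounded and analytic eigenfunctions

For $\operatorname{Im}k>0$, let $m(k)$ be the logarithmic derivative at $x=0$ of the square integrable solution of $-\psi_{xx}+u_0\psi=\lambda\psi$. This is a Herglotz function of $\lambda$, meromorphic off $[0,\infty)$. Its poles and zeros there are the Dirichlet and Neumann eigenvalues of $u_0$. The eigenfunction $\psi_+$ with data $(1,m)$ is square integrable in $x$ for every $t$.

As in [9], let $D_3$ and $D_4$ be the parts of the upper half-plane where $\operatorname{Im}\omega>0$ and $\operatorname{Im}\omega<0$. They are separated by a hyperbola with vertex $i/2$. The map $k\mapsto-\omega(k)$ takes $D_4$ conformally onto the upper half-plane. Its inverse $\varkappa$ continues analytically to $\mathbb C\setminus-i[\eta_*,\infty)$, where $\eta_*=1/\sqrt{27}$, and $\operatorname{Im}\varkappa>1/\sqrt{12}$ there. We have
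$$\nu(k):=\varkappa(\omega(k))=\tfrac12\big(k+i\sqrt{1+3k^2}\big),\qquad \operatorname{Im}k>-\tfrac1{\sqrt{12}},\quad k\notin i[\tfrac1{\sqrt3},\infty).$$
Define
$$M(\omega)=-(\ell m)(\varkappa(\omega)),\qquad w(\omega)=\frac{M(\omega)-M(-\omega)}{2i\omega},$$
$$n(k)=-\frac{M(\omega(k))}{\ell(k)},\qquad \Delta=\ell\,(m-n).$$
Our $\Delta$ plays the part of the function of the same name in [9], with $k$ replaced by $-k$. In the range of $\varkappa$ we have
$$\Delta(k)=2i\omega\,w(\omega).\tag{2.3}$$

Let $\psi_-$ be the eigenfunction with data $(1,n)$. Put $m_\pm=\partial_x\psi_\pm/\psi_\pm$ and $M(t,\omega)=-(\ell m_+)(0,t,\varkappa(\omega))$. System (2.2) is the same at $k$ and at $\nu(k)$, so
$$\psi_-(0,t,k)=\psi_+(0,t,\nu(k)),\qquad m_-(0,t,k)=-M(t,\omega(k))/\ell(k).\tag{2.4}$$

Fix a small $\delta>0$. The appendix shows that, locally uniformly in $(x,t)$,
$$\psi_\pm=e^{\pm i\theta}\big(1+O(k^{-1})\big),\qquad m_\pm=\pm ik\pm\frac{u}{2ik}+O(k^{-2}),\tag{2.5}$$
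$$M(t,\omega)=i\omega-p(t)+O(\omega^{-1/3}).\tag{2.6}$$
In (2.5), $k\to\infty$ with $\operatorname{Im}k\ge\pm\delta$. In (2.6), $\omega\to\infty$ in the slit plane. In particular, $w=1+O(\omega^{-4/3})$.

### 2.3 Spectral theory of the $t$-part

**Lemma 2.1.**

(i) *We have $\chi\ge-1/2$. The function $M$ is a Herglotz function of $\mu=\omega^2+\mu_0$, negative for $\mu<0$. Moreover $w(\omega)>0$ for real $\omega\neq0$.*

(ii) *We have $m<0$ for $\lambda<\lambda_*$. If $\chi\ge0$, then $m$ has no poles in $\lambda\le-1/4$. The poles of $M$ in $\operatorname{Im}\omega\ge0$ lie in $i[0,\eta_*)$ and have $\mu>0$.*

(iii) *If $m$ has a pole at $i/2$, then $w$ has a double pole at $0$. Otherwise*
$$w(0)=-2m(i/2)-\chi m'(i/2)\ge0.\tag{2.7}$$
*Equality is possible only if $\chi\ge0$, and the zero of $w$ then has order exactly two.*

*Proof.* (i) System (2.2) is the eigenvalue equation of the nonnegative operator $H=(\partial_t-p)^*(\partial_t-p)$ on $(0,\infty)$, taken with its Friedrichs extension. Let $(\tilde y,\tilde z)$ be its Weyl solution with $\tilde y(0)=1$, and put $\tilde M=\tilde z/\tilde y$. Then
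$$\tilde M(t,\mu)\,|\tilde y(t)|^2=-\int_t^\infty\big(|\tilde z|^2-\mu|\tilde y|^2\big).$$
Thus $\tilde M(t,\cdot)$ is Herglotz, analytic off $[0,\infty)$, and negative for $\mu<0$. For $\mu<0$ it follows that $0<\tilde y(t)\le\exp\int_0^tp$.

Let $(y,z)$ be the solution given by $\psi_+$ at $\varkappa(i\eta)$. Evaluate the constant $z\tilde y-y\tilde z$ at times $0$ and $t$, using (2.5) and (2.6). For every $t$,
$$M(i\eta)-\tilde M(0,\mu_0-\eta^2)=O(\eta^2e^{-\eta t}),\qquad\eta\to\infty.$$
Both terms are analytic and polynomially bounded in a half-plane $\operatorname{Im}\omega\ge C$. By the Phragmén–Lindelöf principle, $M(\omega)=\tilde M(0,\omega^2+\mu_0)$.

If $\mu_0$ lay below the spectrum of $H$, then $M$ would be even near $0$, and $w$ would vanish identically. This contradicts $w\to1$. Hence $\mu_0\ge0$, that is, $\chi\ge-1/2$.

For real $\omega\ne0$ we have $w=\operatorname{Im}M/\omega\ge0$. Suppose that $w(\omega_1)=0$. Then $y=\psi_+(0,t,\varkappa(\omega_1))$ is real. It never vanishes, because $\varkappa(\omega_1)^2$ is not real and so is not a Dirichlet eigenvalue. The existence of a positive solution gives $H\ge\mu_0+\omega_1^2$, which we have just excluded.

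(ii) For $\lambda<\lambda_*$ both $\ell$ and $M=-\ell m$ are negative, so $m<0$. Since $m$ increases, it is finite at $\lambda_*$.

If $\chi\ge0$, then $\lambda_*$ is the zero of $\ell$. On approaching a first pole of $m$ in $(\lambda_*,-1/4]$ from the left, we would have $M\to-\infty$, although $M$ increases. If $\chi<0$, the poles of $M$ correspond to points of $(\lambda_*,-1/4]$, where $0<\mu\le\mu_0\le1/27$.

(iii) The first assertion and the formula in (2.7) follow from $\varkappa(\omega)^2=-1/4+i\omega/2+O(\omega^2)$. The inequality follows from (i).

Let $\chi<0$. If $m(i/2)\le0$, then $w(0)>0$ because $m'>0$. Suppose that $m(i/2)>0$. By (ii) and the integral representation of $m$, the function $m/(\lambda-\lambda_*)$ is Herglotz. Hence $m'\ge m/(-1/4-\lambda_*)$ at $i/2$. Since $f(-1/4+\chi/2)=4\chi^3<0$, we have $-1/4-\lambda_*<|\chi|/2$. Again $w(0)>0$.

Let $\chi\ge0$, and write $\ell m=\sum c_j\zeta^j$ with $\zeta=\lambda+1/4$. By (ii), all derivatives of $m$ at $\zeta=0$ are positive, so $c_2,c_3>0$. The values $\zeta,\zeta^*$ at $\varkappa(\mp\omega)$ satisfy $\zeta+\zeta^*=4(\zeta^2+\zeta\zeta^*+\zeta^{*2})$. Therefore
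$$\frac{2i\omega w}{\zeta-\zeta^*}=c_1+(4c_2+c_3)\zeta^2+O(\zeta^3),$$
which vanishes to order at most two. ∎

We call the case $w(0)=0$ *critical*.

### 2.4 The zeros of $\Delta$

**Lemma 2.2.** *The points of $D_3$ at which $m=n$ in $\mathbb C\cup\{\infty\}$ are imaginary. Write them as $i\kappa_j$ with $1/2>\kappa_1>\kappa_2>\dots>0$. At each of them $(m-n)'>0$, or, if it is a common pole, $(1/n-1/m)'>0$.*

*Proof.* Let $\tilde\ell=4\lambda+1+2\min(\chi,0)$, and put
$$F=\frac\Delta{\tilde\ell}=\frac{\ell m}{\tilde\ell}+\frac{M(\omega)}{\tilde\ell}.$$
By Lemma 2.1(ii), $F$ is analytic in $\mathcal R=D_3\cap\{\operatorname{Re}k>0\}$. We examine $\operatorname{Im}F$ on $\partial\mathcal R$.

On the hyperbola, $\omega<0$ and $\operatorname{Re}\tilde\ell<0$. By (2.3), $\Delta$ is negative imaginary, so $\operatorname{Im}F>0$.

On the rest of the boundary $\lambda>-1/4$. The first term of $F$ is $m$ if $\chi\le0$. If $\chi>0$, it differs by a real multiple of $(\lambda+1/4)^{-1}$ from
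$$m+\frac\chi2\,\frac{m-m(i/2)}{\lambda+1/4},$$
which is Herglotz by Lemma 2.1(ii).

The second term has positive imaginary part for $\lambda>0$, and it is real on $(-1/4,0)$. It has poles there only if $-1/2<\chi<0$. They are simple and have negative residues, for the following reasons.

- At the zero of $\ell$ we have $\mu=0$, so $M\le0$.
- At a pole of $M$ we have $f>0$, and the residue has the sign of $-\ell f'$. Now $f$ decreases on $(-1/4,-1/12)$ to the value $\mu_0-1/27\le0$ and then increases. The zero of $\ell$ is a zero of $f$ in $(-1/4,0)$. Hence $\ell f'>0$ wherever $f>0$.

At $k=0$ the second term is $O(1/k)$, apart from the term $M(0)/(4\lambda)$ when $\chi=-1/2$, for which $M(0)\le0$. At $k=i/2$, $F$ has at most a simple pole. At infinity, $\operatorname{Im}F\ge-C|k|$. The region $\mathcal R$ has right angles at $0$ and $i/2$, and opening $\pi/3$ at infinity. The Phragmén–Lindelöf principle therefore gives $\operatorname{Im}F>0$ in $\mathcal R$.

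By symmetry, $\Delta$ has no zeros in $D_3\setminus i\mathbb R$. On $-1/4<\lambda<0$ we have $F'>0$ away from the poles, and $F$ is a positive multiple of $m-n$. At a common pole, $m$ and $-n$ both have negative residues, which gives the last assertion. ∎

Let $\Lambda\le\infty$ be the number of the $\kappa_j$. They can accumulate only at $0$.

**Proposition 2.3.** *Let $\Lambda_-$ and $\Lambda_+$ be the numbers of Dirichlet eigenvalues of $u_0$ in $(-\infty,-1/4)$ and $(-1/4,0)$. Then*
$$\Lambda_++2\Lambda_--1\le\Lambda\le\Lambda_++2\Lambda_-+2.\tag{2.8}$$
*If $\chi=0$, then $\Lambda$ is exactly the number of Neumann eigenvalues of $u_0$ in $(-1/4,0)$, and the critical case occurs exactly when $-1/4$ is a Neumann eigenvalue.*

*Proof.* On $(-1/4,0)$, $m$ has $\Lambda_+$ poles. The function $n$ has two poles for each pole of $M$ in $i(0,\eta_*)$, and possibly one more at the zero of $\ell$. The zeros and poles of $F$ interlace, and each common pole counts as a $\kappa_j$. This gives (2.8).

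If $\chi=0$, then $n=\ell(\nu)m(\nu)/\ell(k)$ is positive on $(-1/4,0)$ and tends to $0$ as $k\to0$. The increasing function $m-n$ therefore has exactly one zero between each Neumann eigenvalue in $(-1/4,0)$ and the next Dirichlet eigenvalue, or $0$ if there is none. It has no zeros where $m\le0$.

By Lemma 2.1(ii) and (2.7), $m(i/2)\le0$, with equality exactly in the critical case. In that case $m-n$ vanishes at $-1/4$, and so has no zero before the first Dirichlet eigenvalue. ∎

In particular, $\Lambda$ is finite if $xu_0\in L^1$.

### 2.5 A scalar factorization

Let $i\eta_l$ be the finitely many poles of $M$ in the upper half-plane, and define
$$E(\omega)=\prod_l\frac{\omega-i\eta_l}{\omega+i\eta_l}\,\exp\Big(-\frac1{2\pi i}\int_{\mathbb R}\frac{\log w(s)}{s-\omega}\,ds\Big),\qquad\operatorname{Im}\omega>0.$$
This function continues across the real axis by
$$E(\omega)E(-\omega)w(\omega)=1,\tag{2.9}$$
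and it tends to $1$ at infinity. By (2.3) and Lemmas 2.1 and 2.2, $w$ has no zeros or poles off the imaginary axis.

Hence, for some $\eta_0>0$, the vector $E(\omega)\,(1,M(\omega))$ is analytic and nonzero in $\mathbb C\setminus-i[\eta_0,\infty)$. The only exception is the critical case, where it has a simple pole at $0$.

## 3 Asymptotic solitons

All the objects in the following theorem are determined by $u_0$. Let $\sigma=\frac12\sqrt{1+2\chi}$, unless $\chi<0$ and $\lambda_*$ is a Neumann eigenvalue of $u_0$. In that case let $\sigma=-\frac12\sqrt{1+2\chi}$. The stationary soliton is
$$Q(x)=\frac{2qe^{-x}}{(1-qe^{-x})^2},\qquad q=\frac{2\sigma-1}{2\sigma+1}.\tag{3.1}$$
It vanishes for $\chi=0$. It is of $\operatorname{csch}^2$-type for $\chi>0$ and of $\operatorname{sech}^2$-type for $\chi<0$. It is monotone on $x>0$ unless $\sigma<0$.

The moving solitons are
$$S_j=-2\kappa_j^2\operatorname{sech}^2\big(\kappa_j(x-v_jt-x_j)\big),\qquad v_j=1-4\kappa_j^2,$$
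where
$$e^{2\kappa_jx_j}=2\kappa_j\Big[\frac{\sigma-\kappa_j}{\frac12-\kappa_j}\,E(i\kappa_jv_j)\prod_{l<j}\frac{\kappa_l+\kappa_j}{\kappa_l-\kappa_j}\Big]^2(m-n)'(i\kappa_j).\tag{3.2}$$
The product starts at $l=1$, except in the critical case, where it starts at $l=0$ with $\kappa_0=1/2$. At a common pole, $(m-n)'$ is replaced by $n^2(1/n-1/m)'$, and the right-hand side is understood as a limit.

Outside the critical case put $S_0=0$. In the critical case put
$$S_0=-\tfrac12\operatorname{sech}^2\frac{x-X(t)}2,\qquad X(t)=\begin{cases}\log 4t,&\chi=0,\\ \log 8qt^2,&\chi>0.\end{cases}\tag{3.3}$$
We call the data *degenerate* if they are critical, or if $\chi=-1/2$ and $m(i/2)\neq0$.

**Theorem 3.1.** *Let $u$ be a global solution of (1.1)–(1.2). Then $u(\cdot,t)$ is bounded in $H^1$, and the following hold as $t\to\infty$.*

(i) *For each $\xi<1$, uniformly for $0\le x\le\xi t$,*
$$u=Q+S_0+\sum_{j\ge1,\ v_j\le\xi}S_j+O(\varepsilon(t)).$$
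*Here $\varepsilon(t)=e^{-ct}$ with some $c>0$ for nondegenerate data, and $\varepsilon(t)=t^{-1}\log t$ for degenerate data.*

(ii) *If $\Lambda$ is finite, then*
$$\sup_{x\ge0}\Big|u-Q-\sum_{j=0}^\Lambda S_j\Big|\to0.$$
*If $\Lambda=\infty$ and the sum is stopped at $j=J$, the supremum tends to $2\kappa_{J+1}^2$.*

The proof occupies the rest of this section. We glue $\psi_-$ and $\psi_+$ into one function of $k$ whose jumps are exponentially small for $x\le\xi t$. This reduces (i) to finitely many linear conditions on a polynomial. We then obtain the $H^1$ bound and use it to show that every limit profile at speed $\ge1$ vanishes.

### 3.1 Riemann–Hilbert problem

Given $\xi<1$, choose a small $\delta>0$ with $\xi<1-4\delta^2$ and $\delta\notin\{\kappa_j\}$. We require that $\ell$, $w(\omega)$ and $E(\pm\omega)$ have no zeros or poles within distance $\delta$ of $k=0$ and $k=i/2$, other than these two points. Let $J$ be the number of $\kappa_j>\delta$. Enlarging $\xi$, we may assume that $\xi>0$ and $v_J<\xi$. Put
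$$\mathcal V=\{\operatorname{Im}k>\tfrac12+\delta+2|\operatorname{Re}k|\}\subset D_4,\qquad \mathcal U=\{\operatorname{Im}k>-\delta\}\setminus\overline{\mathcal V}.$$

Let $g_0=1$ if $\chi=0$, and $g_0=k-i\sigma$ otherwise. In the critical case, multiply $g_0$ by $k^2+1/4$. Let $d_0=\deg g_0\in\{0,1,2,3\}$, and put
$$g_1=\prod_{j=1}^J(k+i\kappa_j),\qquad g=g_0g_1,\qquad d=d_0+J.$$
Define $A(k)=g(k)E(\omega)$ on $\overline{\mathcal U}$. For $\operatorname{Im}k\ge\delta$ define
$$B(k)=\frac{2i\omega\,g(-k)}{E(\omega)\Delta(k)}\ \text{ in }\overline D_3,\qquad B(k)=g(-k)E(-\omega)\ \text{ in }\overline D_4.$$
By (2.3) and (2.9), the two formulas continue each other. We have
$$W(A\psi_-,B\psi_+)=AB(m-n)=\Pi(k):=(-1)^d\,2ik\,(k^2+\tfrac14)^{d_0}\prod_{j=1}^J(k^2+\kappa_j^2).\tag{3.4}$$

Call a family of eigenfunctions *regular* at a point if its data are analytic and nonzero there.

*The family $A\psi_-$ is regular in $\overline{\mathcal U}$, except for a simple pole at $0$ in the degenerate case.* By §2.5, only the zeros of $\ell$ and $\omega$ need attention.

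- If $\chi>0$, then $\ell$ has no zero in $\overline{\mathcal U}$.
- If $\chi=0$, then $M(0)=0$, so $n$ is analytic at $i/2$.
- If $-1/2<\chi<0$, then $\nu(i|\sigma|)^2=\lambda_*$. So $n$ has a pole at $i|\sigma|$ exactly when $\sigma>0$, and $g_0$ cancels it.
- If $\chi=-1/2$, the data $gE\,(1,-M/4k^2)$ are regular at $0$ if $M(0)=0$, and have a simple pole otherwise.
- In the critical case, $g_0$ cancels the pole of $E(\omega)$ at $i/2$ but not the pole at $0$.

*The family $B\psi_+$ is regular for $\operatorname{Im}k\ge\delta$.* In $\overline D_4$ this follows from §2.5 and Lemma 2.1(ii). In $D_3$, normalize $\psi_+$ locally so that it is regular. By Lemma 2.2, its Wronskian with $A\psi_-$ has simple zeros at the $i\kappa_j$ and no others. The same is true of $\Pi$, so the claim follows from (3.4).

Let $\psi_0$ be the eigenfunction with data $(0,1)$, so that $\psi_+-\psi_-=(m-n)\psi_0$. Define
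$$\Psi(k)=\begin{cases}A(k)\psi_-(k),&k\in\mathcal U,\\ B(-k)\psi_+(-k),&\operatorname{Im}k<-\delta,\\ -\Pi(k)\psi_0(k)/B(k),&k\in\mathcal V,\end{cases}\qquad\phi=\Psi e^{i\theta}.$$

Every jump of $\Psi$ at a point $k$ is a multiple of $\Psi(-k)$, with a bounded coefficient independent of $x$ and $t$.

- On $\partial\mathcal V$ the coefficient is $A/B$.
- On $\operatorname{Im}k=-\delta$, the two boundary values have the same Wronskian with $\Psi(-k)$, by (2.9) and (3.4). Evaluation at $x=t=0$ gives the coefficient $(B(-k)-A(k))/A(-k)$.

In $\mathcal V$, $\Psi$ has finitely many simple poles, located at the poles of $m$. There $\Psi(-k)$ is a nonzero multiple of $\psi_0$. So the residues too are constant multiples of $\Psi(-k)$.

By (2.5), $\phi=k^d(1+o(1))$ outside $\mathcal V$. Inside $\mathcal V$ we have $\phi=O(k^d)$, since $\psi_0=(\psi_+-\psi_-)/(m-n)$ and $|e^{2i\theta}|\le1$. For $t>0$, Cauchy's formula and Liouville's theorem give
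$$\phi(k)=P(k)+\frac{\phi_*}k+\int_\Gamma\frac{e^{-2i\theta(k')}\phi(k')}{k'+k}\,d\rho(k').\tag{3.5}$$
Here $P$ is a monic polynomial of degree $d$, and $\phi_*=0$ for nondegenerate data. The set $\Gamma$ consists of the line $\operatorname{Im}k'=\delta$, the curve $-\partial\mathcal V$, and finitely many points of $-\mathcal V$. The measure $\rho$ is independent of $(x,t)$ and has bounded density on the curves.

### 3.2 Residue conditions

Since $\Pi(i\kappa_j)=0$, there are constants $\gamma_j\ne0$ such that
$$e^{2\kappa_j(x-v_jt)}\phi(i\kappa_j)=\gamma_j\phi(-i\kappa_j).\tag{3.6}$$
We have $\gamma_j=\lim A/B$, or $\gamma_j=\lim An/(Bm)$ at a common pole.

At $i/2$ there are $d_0$ further conditions:
$$e^{-2i\theta}\phi(k)=\gamma(k)\phi(-k)+O\big((k-i/2)^{d_0}\big).\tag{3.7}$$
The function $\gamma$ is analytic and independent of $(x,t)$, and
$$\gamma(i/2)=\gamma_0\,\frac{g_1(i/2)}{g_1(-i/2)},\qquad\gamma_0=q,\ -1,\ -q\quad\text{for}\quad d_0=1,\ 2,\ 3.$$

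Indeed, for $d_0=1$ the eigenfunctions $\Psi(\pm i/2)/g(\pm i/2)$ have the same data, namely the value at $\omega=0$ of $E\,(1,-M/2\chi)$. In the critical case, $m-n$ vanishes to order $d_0$ at $i/2$ by (2.3), and we take $\gamma=A/B$. The minus sign in $\gamma_0$ comes from the pole of $E$.

For degenerate data there is also a condition at $0$. In the critical case $n=n(0)+O(k^2)$, and for $\chi=-1/2$ we have $1/n=O(k^2)$. So the constant term of the Laurent series of $\Psi$ is a fixed multiple of its residue. Hence the constant term of $\phi$ equals $(\mathrm{const}+i(x-t))\phi_*$.

### 3.3 The soliton sector

Let $0\le x\le\xi t$. Then $|e^{-2i\theta(k')}|\le e^{-c(1+|k'|^2)t}$ on $\Gamma$. The set $\Gamma$ is at positive distance from $-\Gamma\cup\{0\}$. Put $\|\phi\|=\sup_\Gamma|\phi(k')|(1+|k'|)^{-d}$, and let $\|P\|$ be the largest modulus of a coefficient of $P$.

Equation (3.5) and the condition at $0$ give
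$$\|\phi\|\le C\big(\|P\|+|\phi_*|+e^{-ct}\|\phi\|\big),\qquad|\phi_*|\le Ct^{-1}\big(\|P\|+e^{-ct}\|\phi\|\big).$$
For large $t$ we obtain $\|\phi\|\le C\|P\|$, and therefore
$$\phi-P=O(\varepsilon\|P\|).\tag{3.8}$$
This holds, with derivatives, at any fixed distance from $-\Gamma\cup\{0\}$. It also holds for each coefficient of the expansion $\phi\sim k^d(1+\phi_1/k+\phi_2/k^2+\cdots)$ along rays not parallel to the contours.

By (3.4), $\phi(k)\phi(-k)=\Pi/(m_+-m_-)$. Expanding along $\arg k=\pi/4$ by means of (2.5), we find
$$u=2(2\phi_2-\phi_1^2)-\frac{d_0}2-2\sum_{j=1}^J\kappa_j^2.\tag{3.9}$$

We shall repeatedly meet the following situation. All conditions but one say that $P$ is divisible, up to $O(\varepsilon\|P\|)$, by a fixed monic polynomial $P_0$ satisfying
$$\Pi=-2ik(k^2+\kappa^2)P_0(k)P_0(-k).\tag{3.10}$$
Thus $P=P_0(k)(k-is)+O(\varepsilon\|P\|)$ for some number $s$. The remaining condition reads
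$$\alpha(\kappa-s)-\beta(\kappa+s)=O\big((|\alpha|+|\beta|)\,\varepsilon\|P\|\big),\tag{3.11}$$
with real $\alpha,\beta$ such that $\alpha+\beta\ge c(|\alpha|+|\beta|)$.

Since $\|P\|\le C(1+|s|)$, it follows that $P$ is bounded and that $s=\kappa\frac{\alpha-\beta}{\alpha+\beta}+O(\varepsilon)$. Then (3.9) gives
$$u=2s^2-2\kappa^2+O(\varepsilon)=-\frac{8\kappa^2\alpha\beta}{(\alpha+\beta)^2}+O(\varepsilon).\tag{3.12}$$

Divide $0\le x\le\xi t$ into sectors, each containing exactly one of the speeds $0,v_1,\dots,v_J$. Outside the $j$th sector, (3.6) makes $\phi(i\kappa_j)/\|P\|$ exponentially small to the right, and $\phi(-i\kappa_j)/\|P\|$ exponentially small to the left. For $x\ge ct$, (3.7) does the same for the first $d_0$ Taylor coefficients of $\phi$ at $i/2$.

**The sector of $v_j$.** Here $\kappa=\kappa_j$ and
$$P_0=(k-i/2)^{d_0}\prod_{1\le l<j}(k-i\kappa_l)\prod_{j<l\le J}(k+i\kappa_l).$$
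Condition (3.6) is (3.11) with $\alpha=e^{2\kappa(x-v_jt)}$ and $\beta=-\gamma_jP_0(-i\kappa)/P_0(i\kappa)$. Since $A/B=A^2(m-n)/\Pi$, equation (3.10) gives
$$\beta=-\frac{A(i\kappa)^2}{P_0(i\kappa)^2}\,\frac{(m-n)'(i\kappa)}{2\kappa},$$
with the stated replacement at a common pole. This is the right-hand side of (3.2), and it is positive by Lemma 2.2. So (3.12) gives $u=S_j+O(\varepsilon)$.

**The sector of speed $0$, noncritical case.** If $d_0=0$, then $P=g_1+O(\varepsilon)$ and $u=O(\varepsilon)$. If $d_0=1$, take $P_0=g_1$ and $\kappa=1/2$. Then (3.7) is (3.11) with $\alpha=1$ and $\beta=-qe^{-x}$. Since $q<1$, we obtain $u=Q+O(\varepsilon)$.

**The sector of speed $0$, critical case.** Again $\kappa=1/2$. Put $k=i(\frac12+\zeta)$ and $T=2x+4t$, so that
$$e^{-2i\theta}=\exp(x+T\zeta+12t\zeta^2+8t\zeta^3).$$
Let $a_l$ and $b_l$ be the Taylor coefficients in $\zeta$ of $\phi(k)$ and $\gamma(k)\phi(-k)$. They are $O(\|P\|)$. The conditions (3.7) are the first $d_0$ of
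$$b_0=e^xa_0,\qquad b_1=e^x(a_1+Ta_0),\qquad b_2=e^x\big(a_2+Ta_1+(\tfrac12T^2+12t)a_0\big).$$
The last condition that applies gives $a_0=O(\|P\|/t)$.

If $d_0=2$, we also have $e^xa_1+Tb_0=O(\|P\|)$. With $P_0=g_1\cdot(k-i/2)$, this is (3.11) with $\alpha=e^x$ and $\beta=T$.

If $d_0=3$, eliminating first $a_1$ and then $b_0$ gives
$$e^xa_2-\tfrac12T^2b_0=O(t\|P\|),\qquad a_1+e^{-x}b_1=O(\|P\|/t).$$
There are two regions.

- Where $e^x\le T$, the first relation gives $b_0=O(\|P\|/t)$, so $P_0=g_1\cdot(k^2+1/4)$. The second is then (3.11) with $\alpha=1$ and $\beta=-qe^{-x}$. Here $u=Q+O(\varepsilon)$ and $S_0=O(1/t)$.
- Where $e^x\ge T$, the second relation gives $a_1=O(\|P\|/t)$, so $P_0=g_1\cdot(k-i/2)^2$. The first is then (3.11) with $\alpha=e^x$ and $\beta=qT^2/2$. Here $Q=O(1/t)$.

Replacing $T$ by $4t$ in (3.12) costs $O(t^{-1}\log t)$ and yields (3.3). In each sector the solitons of the other sectors are $O(\varepsilon)$. This proves (i).

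### 3.4 The $H^1$ bound

Let $Y(t)=\|u(\cdot,t)\|_{L^2}^2$. Integration by parts, with (1.2), gives
$$\frac{dY}{dt}=p^2-\mu_0,\qquad\frac d{dt}\int_0^\infty\big(\tfrac12u_x^2+\tfrac12u^2+u^3\big)dx=0.\tag{3.13}$$

Let $k\to-i\infty$, and put $h=p+M(t,\omega)-i\omega$. Then $h=\partial_t\log\phi(0,t,k)$, and $h\to0$ by (2.6). System (2.2) gives
$$M_t=p^2-\mu_0-2i\omega h-h^2.$$
Integrating from a large fixed time $t_0$, we find
$$\lim_{k\to-i\infty}2i\omega\log\frac{\phi(0,t,k)}{\phi(0,t_0,k)}=\big[Y+p\big]_{t_0}^t.$$
The left-hand side is a polynomial in the values of $\phi_1,\phi_2,\phi_3$ at $x=0$. These are bounded by §3.3, so $|Y+p|\le C$.

Consequently $dY/dt\ge(Y-C)^2-\mu_0$ whenever $Y\ge C$. If $Y$ ever exceeded $C+\sqrt{\mu_0}$, it would become infinite in finite time. So $Y$ is bounded. The conserved energy in (3.13) and the Gagliardo–Nirenberg inequality now bound the $H^1$ norm.

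### 3.5 The radiation sector

In view of (i), assertion (ii) follows once we show that $u(x_N,t_N)\to0$ whenever $t_N\to\infty$ and $x_N/t_N\to\xi_\infty\in[1,\infty]$. Here $(x_N,t_N)$ is an arbitrary sequence of points.

By §3.4 we may assume that $u(x_N+\cdot,t_N)$ converges locally uniformly to some $u_\infty\in H^1(\mathbb R)$. Let $L_\infty=-\partial_x^2+u_\infty$, and let $G(k)$ be its Green's function at the point $(0,0)$.

**Step 1: $L_\infty\ge0$.** On the ray $x=\xi t$ of §3.3, all conditions are of the divisibility type. Hence
$$P\to(k-i/2)^{d_0}\prod_{j=1}^J(k-i\kappa_j).$$
By (3.8), $\phi(-k)\ne0$ for $\operatorname{Im}k\ge2\delta$ and large $t$. But $\Psi(-k)$ is the square integrable solution. So the Dirichlet operator on $(\xi t,\infty)$ is bounded below by $-4\delta^2$. Testing with translates of compactly supported functions gives $L_\infty\ge-4\delta^2$, and $\delta$ is arbitrarily small.

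**Step 2: estimates near the real axis.** Let $I=[k_1,k_2]\subset(0,\infty)$ be an interval on which $1+12k^2\ne\xi_\infty$. Let $\mathcal B$ be a thin rectangle in the upper half-plane with base $I$. Write $\eta=\operatorname{Im}k$ and $\tau=x_N+t_N$. The following facts hold for large $t$, uniformly in a complex neighborhood of $\pm I$.

- By §3.3, $|\psi_-(0,t,k)e^{-i\omega t}|$ is bounded above and below.
- The function $m_-(0,t,k)$ is bounded. This follows from (2.4), since $\nu(k)^2$ stays away from the real axis and $u$ is bounded.

On $I$, constancy of the Wronskian gives
$$|\psi_-(0,t,k)|^2\operatorname{Im}m_-(0,t,k)=-\omega w/\ell<0.$$
By Cauchy's estimates, $\operatorname{Im}m_-(0,t,k)\le-c$ near $I$. Thus $\pm\operatorname{Im}m_\pm>0$ in a rectangle slightly larger than $\mathcal B$, for all $x\ge0$. Moreover $\psi_-$ has no zeros on $\overline{\mathcal B}$.

From now on, evaluate the eigenfunctions at $(x_N,t_N)$. Because the Weyl discs shrink, $m_\pm$ converge in $\mathcal B$ to the Weyl functions of $L_\infty$. Hence $G_N:=1/(m_--m_+)\to G$. By the Schwarz lemma, $|m_-|+|G_N|\le C/\eta$.

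The functions $U_\pm=\psi_\pm\pm\partial_x\psi_\pm/(ik)$ satisfy
$$\partial_xU_\pm=\pm ikU_\pm\pm\frac{u\psi_\pm}{ik}.$$
The sign of $\operatorname{Im}m_\pm$ gives $|\psi_\pm|\le C|U_\pm|$. Since $\int_0^x|u|\le C\sqrt x$, it follows that
$$|U_\pm(x)|=|U_\pm(0)e^{\pm ikx}|\,e^{O(\sqrt x)}.\tag{3.14}$$

Put $n^*(k)=n(-k)$ and $\psi_-^*(k)=\psi_-(-k)$. On $I$ these are the complex conjugates of $n$ and $\psi_-$. The function $R=(n^*-m)/(m-n)$ is bounded and analytic in $\mathcal B$, and
$$(1+R)\psi_+=\psi_-^*+R\psi_-,\qquad G_N=\frac{\psi_-\psi_-^*+R\psi_-^2}{n-n^*}.\tag{3.15}$$
Deift and Killip [5] proved that, for a real potential in $L^2(\mathbb R_+)$, one has $\operatorname{Im}m(\lambda+i0)>0$ for almost every $\lambda>0$. Hence $|R|<1$ almost everywhere on $I$.

Define
$$Z_N=\begin{cases}R\psi_-^2/(n-n^*),&\text{if }1+12k^2>\xi_\infty\text{ on }I,\\ R+\psi_-^*/\psi_-=(1+R)\psi_+/\psi_-,&\text{if }1+12k^2<\xi_\infty\text{ on }I.\end{cases}$$
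Each $Z_N$ is bounded and analytic in $\mathcal B$. Use (3.14), the first identity of (3.15) at $x=0$, and $|\psi_-|\ge c\eta|U_-|$. In both cases we obtain
$$|Z_N|\le C\eta^{-1}\exp(-c\tau\eta+C\sqrt\tau).$$

Let $\Sigma$ be the upper boundary of a flat triangle in $\mathcal B$ with base $I$, and put
$$\Omega(k)=\exp\big(-(k-k_1)^{-2}-(k_2-k)^{-2}\big).$$
On $\Sigma$ we have $|\Omega|\le e^{-c/\eta^2}$. Since $\eta^{-2}+\tau\eta\ge\tau^{2/3}$, Cauchy's theorem gives
$$\int_I\Omega\,\varphi\,Z_N^j\,dk=\int_\Sigma\Omega\,\varphi\,Z_N^j\,dk\to0\tag{3.16}$$
for every $j\ge1$ and every polynomial $\varphi$.

**Step 3: $\arg G=\pi/2$ almost everywhere on $I$.** In the first case, $G_N-Z_N$ is purely imaginary on $I$ by (3.15). Then (3.16) and dominated convergence give
$$\operatorname{Re}\int_\Sigma\Omega\varphi\,G\,dk=0$$
for all real polynomials $\varphi$. Extend $\Omega|_I$ by zero to a smooth function on $\mathbb R$. The compactly supported distribution $\Omega\operatorname{Re}G(\cdot+i0)$ has vanishing moments, so it is zero. By reflection, $G$ continues across the interior of $I$ with imaginary values, and the claim follows.

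In the second case, $|Z_N|\le2$ on $I$, and the functions $\Omega\varphi$ are dense in $L^1(I)$. So (3.16) shows that $Z_N^j\to0$ weak-$*$ in $L^\infty(I)$. Hence $(\overline{\psi_-}/\psi_-)^j=(Z_N-R)^j\to(-R)^j$ weak-$*$. By (3.15),
$$\arg G_N=\frac\pi2-\operatorname{Im}\log\big(1+\overline R\,\overline{\psi_-}/\psi_-\big)\quad\text{on }I.$$
On each set $\{|R|\le1-\epsilon\}$, the power series shows that the logarithm converges weak-$*$ to the real function $\log(1-|R|^2)$. These sets exhaust $I$ up to a null set, and $0\le\arg G_N\le\pi$. So $\arg G_N\to\pi/2$ weak-$*$. These uniformly bounded harmonic functions converge to $\arg G$ in $\mathcal B$, and the claim follows again.

**Step 4: conclusion.** As a Herglotz function of $\lambda$, $G$ has argument $0$ on $(-\infty,0)$ by Step 1. It has argument $\pi/2$ almost everywhere on $(0,\infty)$ by Step 3. A Herglotz function is determined by its boundary argument up to a positive factor, so $G=\mathrm{const}/k$. On the other hand,
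$$G=\frac i{2k}\Big(1+\frac{u_\infty(0)}{2k^2}+o(k^{-2})\Big),\qquad k\to i\infty.$$
Hence $u_\infty(0)=0$, that is, $u(x_N,t_N)\to0$. This completes the proof of Theorem 3.1. ∎

**Remark 3.2.** For $-1/2<\chi<0$, two stationary solitons satisfy (1.2). By (3.1), the one whose peak lies inside the half-line is selected only if $\lambda_*$ is a Neumann eigenvalue of $u_0$. All other global solutions converge locally to the monotone one.

## 4 Soliton profiles

The linearizable two-soliton of [9] has $\chi=-3/8$ and $u_0=-\frac38\operatorname{sech}^2(x/4)$. For this profile,
$$m=ik\,\frac{k^2+1/4}{k^2+1/16},\qquad M=i\omega,\qquad E=1,\qquad n=-m.$$
So $\sigma=1/4$ and $q=-1/3$. There is one moving soliton, coming from the common pole $\kappa_1=1/4$. At this pole, $|(\sigma-\kappa)n|\to3/32$ and $(1/n-1/m)'=128/3$. Formula (3.2) gives
$$e^{x_1/2}=\tfrac12\cdot16\cdot\big(\tfrac3{32}\big)^2\cdot\tfrac{128}3=3.$$
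The theorem therefore places the two solitons at $x=-\log3$ and $x=3t/4+2\log3$. This agrees with the exact solution
$$u=-2\partial_x^2\log\Big(\cosh\frac{3t-12x}{16}+3\cosh\frac{3t+4x}{16}\Big).$$

## 5 Exponential initial profiles

Let $u_0=\chi e^{-rx}$ with $\chi=(r^2-1)/3$, and suppose that a global solution exists.

First let $0<r<1$. Then $\lambda_*\le\chi$, because either $\chi\ge-1/4$ or $f(\chi)=\chi(3\chi+1)(6\chi+1)>0$. The Neumann spectrum lies strictly above $\chi$, so the monotone stationary soliton is selected.

By Sturm's theorem, the number of Dirichlet eigenvalues below $-\kappa^2$ is the number of zeros of the Bessel function $J_{2\kappa/r}$ in $(0,2\sqrt{|\chi|}/r)$. The classical asymptotics of these zeros gives, as $r\downarrow0$,
$$\Lambda_++\Lambda_-\sim\frac2{\sqrt3\,\pi r},\qquad\Lambda_-\sim\Big(\frac1{\sqrt3\,\pi}-\frac16\Big)\frac1r.$$
By (2.8),
$$\Lambda\sim\Big(\frac{\sqrt3}\pi-\frac16\Big)\frac1r.$$
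This makes precise the growth observed numerically in [9], where eight moving solitons were found for $r\approx0.05$. The leading term is about $7.7$ there.

For $r>1$ the function $F$ has no poles in $(-1/4,0)$, so there is at most one moving soliton.

For large $r$, the absence of further zeros was read in [9] as convergence to the stationary soliton alone. In fact there is then no global solution. The decaying solution at $k=i/2$ is $e^{-x/2}$ times a decreasing function with values in $[1,e^{1/3}]$. Hence $|m|\le1/2+\chi/r$ and $m'=\int_0^\infty\psi_+^2\,dx\ge e^{-2/3}$. These bounds violate (2.7) for $r\ge6$.

## 6 Box-shaped initial profiles

Let $\chi=0$, and consider a box of height $h<0$ on $(x_0,x_0+L)$, with $L\sqrt{|h|}/\pi$ not an integer. Counting the zeros of the Neumann solution at $\lambda=0$ shows that there are $\lceil L\sqrt{|h|}/\pi\rceil$ negative Neumann eigenvalues, for every $x_0$.

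The same count holds for smooth profiles that are close to the box in $L^1$ and supported near it. By Lemma 2.1(ii) and Proposition 2.3, every global solution with such a profile has exactly this many solitons, counting $S_0$ in the critical case.

For $h=-1$ and $L=1$, the Neumann eigenvalue lies below $-1/4$ exactly when
$$\tanh\frac{x_0}2<\sqrt3\,\tan\Big(\frac{\sqrt3}2-\frac\pi6\Big).$$
This is the range $x_0\lesssim1.44$ in which [9] found no zero of $\Delta$. By Lemma 2.1(ii), smooth profiles close to such a box have no global solution.

## Appendix: Large $k$ asymptotics

The functions $m_\pm$ solve $\partial_xm_\pm+m_\pm^2=u-k^2$. Write $m_\pm=\pm ik+\rho_0(\pm k)+\rho_\pm$, where
$$\rho_0(k)=\frac u{2ik}-\frac{u_x}{(2ik)^2}+\frac{u_{xx}-u^2}{(2ik)^3}.$$
Then
$$(\partial_x\pm2ik)\rho_\pm=-2\rho_0(\pm k)\rho_\pm-\rho_\pm^2+O(k^{-3}).$$
The last term is measured in $L^2$, locally uniformly in $t$.

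For $\operatorname{Im}k\ge\delta$, the operator $h\mapsto-\int_x^\infty e^{2ik(x'-x)}h(x')\,dx'$ maps $L^2$ to $L^2\cap L^\infty$ with a bound independent of $k$. The contraction principle gives a solution $\rho_+=O(k^{-3})$ in $L^2\cap L^\infty$. The corresponding solution of the $x$-part is square integrable, so it is a multiple of $\psi_+$.

At $x=0$ this yields $\ell m_+=i\omega+p+O(1/k)$, which is (2.6). Integrating $\partial_t\log\psi_+(0,t)=p-\ell m_+$ and $\partial_x\log\psi_+=m_+$ gives (2.5) with the upper sign.

By (2.4) and (2.6), $\psi_-(0,t,k)=e^{i\omega t}(1+O(1/k))$, and $\rho_-=O(k^{-2})$ at $x=0$. On bounded intervals, the forward kernel $e^{2ik(x-x')}$ is bounded for $\operatorname{Im}k\ge-\delta$. The same argument gives $\rho_-=O(k^{-2})$, and hence (2.5) with the lower sign.

## References

1. V. Adler, B. Gürel, M. Gürses and I. Habibullin, Boundary conditions for integrable equations, *J. Phys. A* 30 (1997), 3505–3513.
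2. V. E. Adler, I. T. Habibullin and A. B. Shabat, Boundary value problem for the KdV equation on a half-line, *Theoret. Math. Phys.* 110 (1997), 78–90.
3. C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* 218 (2001), 131–132.
4. S. V. Breimesser and D. B. Pearson, Asymptotic value distribution for solutions of the Schrödinger equation, *Math. Phys. Anal. Geom.* 3 (2000), 385–403.
5. P. Deift and R. Killip, On the absolutely continuous spectrum of one-dimensional Schrödinger operators with square summable potentials, *Comm. Math. Phys.* 203 (1999), 341–347.
6. P. Deift and J. Park, Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data, *Int. Math. Res. Not.* (2011), 5505–5624.
7. A. S. Fokas, Integrable nonlinear evolution equations on the half-line, *Comm. Math. Phys.* 230 (2002), 1–39.
8. A. S. Fokas and A. R. Its, An initial-boundary value problem for the Korteweg–de Vries equation, *Math. Comput. Simulation* 37 (1994), 293–321.
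9. A. S. Fokas and J. Lenells, Explicit soliton asymptotics for the Korteweg–de Vries equation on the half-line, *Nonlinearity* 23 (2010), 937–976; arXiv:0812.1579.
10. S. Grudsky and A. Rybkin, Soliton theory and Hankel operators, *SIAM J. Math. Anal.* 47 (2015), 2283–2323.
11. K. Grunert and G. Teschl, Long-time asymptotics for the Korteweg–de Vries equation via nonlinear steepest descent, *Math. Phys. Anal. Geom.* 12 (2009), 287–324.
12. I. T. Habibullin, Initial boundary value problem for the KdV equation on a semiaxis with homogeneous boundary conditions, *Theoret. Math. Phys.* 130 (2002), 25–44.
13. I. T. Habibullin and A. N. Vil'danov, The KdV equation on a half-line, arXiv:solv-int/9910002.
14. M. Yu. Ignatyev, On solutions of the integrable boundary value problem for KdV equation on the semi-axis, *Math. Phys. Anal. Geom.* 16 (2013), 19–47; see also arXiv:1402.2662.
15. J. M. Lee and J. Lenells, The Robin problem for the nonlinear Schrödinger equation on the half-line, arXiv:2111.02629.
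16. C. Remling, The absolutely continuous spectrum of one-dimensional Schrödinger operators, *Math. Phys. Anal. Geom.* 10 (2007), 359–373.
17. A. Sakhnovich, KdV equation in the quarter-plane: evolution of the Weyl functions and unbounded solutions, arXiv:1107.1982.
18. G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., American Mathematical Society, 2014.
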